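\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\let\set\mathbb
\newcommand{\cD}{\mathcal D}
\newcommand{\lc}{\operatorname{lc}}

\title{D-finite Numbers as Residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \noindent
  A D-finite number is the limit of a convergent P-recursive sequence.
  Huang and Kauers proved that a D-finite function with D-finite
  initial values at an ordinary point takes D-finite values at all
  non-singular algebraic points. In this paper, we give a short proof
  of their theorem. Cauchy's formula expresses the value as an
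  integral whose data lie in the ground field, and Wallis's product
  allows us to divide by~$2\pi i$. No algebraic functions have to be
  constructed or substituted. The same proof applies at singularities
  of the differential equation, provided that the function itself is
  analytic there.

  \medskip\noindent
  {\em Keywords:} D-finite numbers; D-finite functions; P-recursive
  sequences; Cauchy's integral formula.

  \medskip\noindent
  Mathematics Subject Classification 2020: 11Y35, 33E30, 33F10
\end{abstract}

\section{Introduction}

Many special functions are D-finite: they solve linear differential
equations with polynomial coefficients. Their Taylor coefficients are
then P-recursive, that is, they obey linear recurrences with
polynomial coefficients~\cite{Stan1980}. The values of such functions
have been collected into several classes of numbers, among them the
holonomic constants of Flajolet and Vall\'ee~\cite{FlVa2000} and the
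values of G-functions studied by Fischler and Rivoal~\cite{FiRi2014}.
Huang and Kauers~\cite{HuKa2018} (see also~\cite{Huan2017}) proposed a
class which starts from the sequences instead.

\begin{definition}
  For a subring $R$ and a subfield $\set F$ of~$\set C$, let
  $\cD_{R,\set F}$ be the set of limits of those convergent sequences
  $(a_n)_{n=0}^\infty\in R^{\set N}$ which are \emph{P-recursive
  over~$\set F$}, meaning that
  \[
    p_0(n)a_n+\cdots+p_r(n)a_{n+r}=0\qquad(n\in\set N)
  \]
  for some $p_0,\dots,p_r\in\set F[n]$ with $p_r\neq0$. These limits
  are called \emph{D-finite numbers}.
\end{definition}

By Abel's limit theorem, a D-finite number $\lim a_n$ is also the
limit of the D-finite function $(1-z)\sum a_nz^n$ as $z\to1^-$. The
main result of Huang and Kauers~\cite[Theorem~20]{HuKa2018} goes from
functions to numbers. Suppose that $\set F\not\subseteq\set R$ and
$\set F\subseteq R$, and that $f\in\cD_{R,\set F}[[z]]$ solves a linear
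differential equation over $\set F[z]$ for which zero is an ordinary
point. Then $f^{(k)}(\zeta)\in\cD_{R,\set F}$ for every $k\in\set N$
and every ordinary point $\zeta$ which is algebraic over~$\set F$.

For $\zeta\in\set F$, this follows by summing Taylor series along a
chain of disks. The difficulty lies in the case $\zeta\notin\set F$,
where the partial sums need not belong to~$R$. Huang and Kauers
overcome it by substituting into $f$ an algebraic function
$g\in\set F[[z]]$ with $g(0)=0$ and $g(1)=\zeta$. To construct~$g$,
they perturb the minimal polynomial of~$\zeta$, track all its roots,
and apply the implicit function theorem, a transfer theorem and an
Abelian theorem \cite[Theorem~5, Lemmas~6 and~10]{HuKa2018}. To control
the singularities of an equation for $f\circ g$, they use Galois theory
and desingularization \cite[Theorem~3, Lemma~15]{HuKa2018}. The earlier
analogue for G-functions also rests on auxiliary algebraic functions,
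obtained there by Lagrange inversion and an estimate of the radius of
convergence~\cite[Lemma~7]{FiRi2014}.

We avoid all of these steps by going around $\zeta$ instead of going
to it. If $p\in\set F[z]$ is the minimal polynomial of~$\zeta$ and $C$
is a small positively oriented circle about~$\zeta$, then
\begin{equation}\label{EQ:cauchy}
  f^{(k)}(\zeta)=\frac1{2\pi i}\oint_C\frac{p'(z)}{p(z)}\,f^{(k)}(z)\,dz .
\end{equation}
Unlike the usual kernel $1/(z-\zeta)$, the kernel $p'/p$ has
coefficients in~$\set F$, and $C$ can be replaced by a polygon with
vertices in~$\set F$. The integral therefore falls under the easy
case. The factor $1/(2\pi i)$ is D-finite because of Wallis's product.

The ingredients are known. Formula~\eqref{EQ:cauchy} is a form of the
argument principle~\cite{Ahlf1979}. Continuation along polygons is the
basis of the numerical evaluation of D-finite functions and of their
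monodromy~\cite{ChCh1990,vdHo1999,vdHo2007}, and our treatment of the
easy case is that of~\cite{HuKa2018}, with an integral carried along.
That $1/\pi$ is D-finite is remarked in~\cite[\S1]{HuKa2018}.
Similarly, Fischler and Rivoal~\cite{FiRi2014} observe that $\pi$ is a
unit in their ring, and Kontsevich and Zagier~\cite{KoZa2001} adjoin
$1/(2\pi i)$ to the ring of periods. What appears to be new is the use
of~\eqref{EQ:cauchy} to reduce algebraic points to points of~$\set F$.
The proof below assumes no result from~\cite{HuKa2018}. It also gives
a partial answer to the question on evaluation at singularities raised
in~\cite[\S5]{HuKa2018}.

\section{Closure Properties and Analytic Continuation}

From now on, we fix a subfield $\set F\not\subseteq\set R$ of $\set C$
and a ring $R$ with $\set F\subseteq R\subseteq\set C$. We abbreviate
$\cD_{R,\set F}$ to~$\cD$ and write $\bar{\set F}$ for the algebraic
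closure of $\set F$ in~$\set C$. The field $\set F$ is dense
in~$\set C$, since it contains $\set Q+\set Q\omega$ for some
non-real~$\omega$.

With $D_z=d/dz$, let $\set F[z]\langle D_z\rangle$ be the ring of
operators $L=p_0+p_1D_z+\cdots+p_rD_z^r$ with $p_j\in\set F[z]$. If
$p_r\neq0$, then $L$ has \emph{order}~$r$, the roots of $\lc(L)=p_r$
are its \emph{singularities}, and the remaining points of $\set C$ are
\emph{ordinary}. An analytic function annihilated by such an $L$ is
\emph{D-finite over~$\set F$}. We need the following standard closure
properties~\cite{Stan1980,KaPa2011}.
\begin{enumerate}
\item[(C1)] Termwise sums, termwise products and partial sums of
  sequences which are P-recursive over $\set F$ are P-recursive
  over~$\set F$.
\item[(C2)] If $g$ is D-finite over~$\set F$, then so are $g'$, every
  antiderivative of~$g$, and $qg$ for $q\in\set F(z)$.
\item[(C3)] If $g$ is D-finite over $\set F$ and analytic at
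  $a\in\set F$, then its sequence of Taylor coefficients at $a$ is
  P-recursive over~$\set F$.
\end{enumerate}
Their proofs manipulate only the defining equations, so the terms and
Taylor coefficients may be any complex numbers. By~(C1), the set $\cD$
is a ring, and constant sequences show that it contains~$R$.

We also use Cauchy's existence theorem~\cite{Ince1944}: on an open disk
free of singularities, an operator $L$ of order $r$ has exactly one
analytic solution with prescribed derivatives of orders $0,\dots,r-1$
at the center. Consequently, solutions can be continued analytically
along every path which avoids the singularities. Paths are understood
to be piecewise smooth, and values of a function along a path refer to
its continuation along that path.

\section{Path Integrals}

In this section, all evaluation points belong to~$\set F$. We begin
with a single Taylor series, as in~\cite[Lemma~16]{HuKa2018}.

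\begin{lemma}\label{LEM:series}
  Let $a,b\in\set F$, and let $g\in R[[z-a]]$ be D-finite
  over~$\set F$, with $b$ in its open disk of convergence. Then
  $g(b)\in\cD$.
\end{lemma}
\begin{proof}
  Write $g=\sum_n c_n(z-a)^n$. The partial sums
  $\sum_{m=0}^n c_m(b-a)^m$ lie in~$R$, converge to~$g(b)$, and are
  P-recursive over $\set F$ by (C3) and~(C1).
\end{proof}

Repeating this step takes us along any path. The next lemma
follows~\cite[Lemma~18 and the proof of Theorem~20]{HuKa2018}, except
that it also records an integral.

\begin{lemma}\label{LEM:path}
  Let $L\in\set F[z]\langle D_z\rangle$ be nonzero, let
  $q\in\set F(z)$, and let $\gamma$ be a path from $a\in\set F$ to
  $b\in\set F$ which avoids the singularities of $L$ and the poles
  of~$q$. Let $f$ be a solution of $L$ near $a$ with
  $f^{(k)}(a)\in\cD$ for all $k\in\set N$. Then
  \[
    f^{(k)}(b)\in\cD\quad\text{and}\quad
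    \int_\gamma q(z)f^{(k)}(z)\,dz\in\cD
    \qquad\text{for all }k\in\set N.
  \]
\end{lemma}
\begin{proof}
  Let $S$ be the finite set of singularities of $L$ and poles of~$q$.
  Since $\set F$ is dense, $\gamma$ is homotopic in $\set C\setminus S$,
  with fixed endpoints, to a polygonal path with vertices in~$\set F$.
  Passing to this path changes none of the numbers in question. Cut its
  edges into equal parts shorter than its distance from~$S$; the new
  vertices again lie in~$\set F$. The conclusion for one edge supplies
  the hypothesis for the next, and the integrals add up. So we may
  assume that $\gamma$ is the segment $[a,b]$ and lies in an open disk
  $U\subseteq\set C\setminus S$ centered at~$a$.

  Let $r$ be the order of~$L$, and let $y_0,\dots,y_{r-1}$ be the
  solutions on $U$ with $y_j^{(m)}(a)=\delta_{jm}$ for $0\leq m<r$.
  Since $a\in\set F$ and $\lc(L)(a)\neq0$, repeated differentiation of
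  $L\cdot y_j=0$ shows that $y_j\in\set F[[z-a]]$. We have
  $f=\sum_{j<r}f^{(j)}(a)\,y_j$, and $\cD$ is a ring, so it is enough to
  treat $f=y_j$. The two functions
  \[
    y_j^{(k)}(z)\quad\text{and}\quad\int_a^z q(t)\,y_j^{(k)}(t)\,dt
  \]
  are analytic on~$U$, have Taylor series in $\set F[[z-a]]$, and are
  D-finite over $\set F$ by~(C2). By Lemma~\ref{LEM:series}, their
  values at $b$ belong to~$\cD$.
\end{proof}

It remains to deal with the constant in Cauchy's formula. Note that
$i$ need not belong to~$\set F$.

\begin{lemma}\label{LEM:wallis}
  We have $1/(2\pi i)\in\cD$.
\end{lemma}
\begin{proof}
  Lemma~\ref{LEM:path}, applied to $L=D_z$, $f=1$, $q=1/z$ and the unit
  circle starting at~$1$, gives $2\pi i\in\cD$. The rational numbers
  $w_n=\prod_{m=1}^n\bigl(1-\frac1{4m^2}\bigr)$ satisfy
  \[
    4(n+1)^2\,w_{n+1}=(2n+1)(2n+3)\,w_n,
  \]
  and they tend to $2/\pi$ by Wallis's formula. Hence $2/\pi\in\cD$, and
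  \[
    \frac1{2\pi i}=-\frac1{16}\cdot2\pi i\cdot\Bigl(\frac2\pi\Bigr)^2\in\cD.
    \qedhere
  \]
\end{proof}

\section{Algebraic Points}

We can now prove the main result. When $\zeta$ is an ordinary point,
the continuation in the statement always exists, and we obtain
\cite[Theorem~20]{HuKa2018} for every branch of~$f$.

\begin{theorem}\label{THM:main}
  Let $\set F\not\subseteq\set R$ be a field and $R$ a ring with
  $\set F\subseteq R\subseteq\set C$. Let $f\in\cD_{R,\set F}[[z]]$ be
  an analytic solution near zero of a nonzero operator
  $L\in\set F[z]\langle D_z\rangle$ for which zero is an ordinary
  point. Suppose that $f$ is continued analytically along a path
  $\gamma$ from $0$ to $\zeta\in\bar{\set F}$ which meets no
  singularity of~$L$, except possibly at its end. Then
  $f^{(k)}(\zeta)\in\cD_{R,\set F}$ for every $k\in\set N$.
\end{theorem}
\begin{proof}
  Let $p\in\set F[z]$ be the minimal polynomial of~$\zeta$. Choose an
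  open disk $U$ centered at $\zeta$ on which the continuation of $f$ is
  analytic, so small that $p\cdot\lc(L)$ has no root in
  $U\setminus\{\zeta\}$. Pick $b\in\set F\cap U$ with $b\neq\zeta$.
  Follow $\gamma$ until it has entered $U$ for the last time, and then
  go to $b$ through ordinary points of~$U$. Lemma~\ref{LEM:path},
  applied to this path with $q=0$, gives $f^{(k)}(b)\in\cD$ for all~$k$.

  Let $C$ be the positively oriented circle about $\zeta$ which starts
  and ends at~$b$. The only pole of $p'/p$ in $U$ is a simple pole at
  $\zeta$ with residue~$1$, so
  \[
    f^{(k)}(\zeta)=\frac1{2\pi i}\cdot
    \oint_C\frac{p'(z)}{p(z)}\,f^{(k)}(z)\,dz .
  \]
  The first factor lies in $\cD$ by Lemma~\ref{LEM:wallis}, and the
  second by Lemma~\ref{LEM:path} with $q=p'/p$. Since $\cD$ is a ring,
  so does their product.
\end{proof}

If the Taylor coefficients of $f$ belong to~$R$, then the origin may be
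singular as well, and no condition on the operator is left.

\begin{corollary}\label{COR:origin}
  Let $f\in R[[z]]$ be convergent and D-finite over~$\set F$. If $f$ is
  continued analytically along any path from $0$ to
  $\zeta\in\bar{\set F}$, then $f^{(k)}(\zeta)\in\cD$ for every
  $k\in\set N$.
\end{corollary}
\begin{proof}
  Choose a nonzero $L\in\set F[z]\langle D_z\rangle$ annihilating~$f$,
  and an ordinary point $a\in\set F$ in the open disk of convergence.
  By (C2) and Lemma~\ref{LEM:series}, we have $f(z+a)\in\cD[[z]]$. Put
  the segment from $a$ to $0$ in front of the given path. After a small
  deformation, which does not affect the continuation, the resulting
  path meets no singularity of $L$ before its end. Now apply
  Theorem~\ref{THM:main} to $f(z+a)$ and the point $\zeta-a$.
\end{proof}

\begin{example}\leavevmode
  \begin{enumerate}
  \item Taking $f=z$ and $L=D_z^2$, we find
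    $\bar{\set F}\subseteq\cD$. Thus the D-finiteness of algebraic
    numbers is a by-product of the proof.

  \item Let $R=\set F=\set Q(i)$ and $f=\log(1+z/\sqrt2)$. By part~1,
    we have $f\in\cD[[z]]$, and $f$ is annihilated by
    $L=D_z^2(z^2-2)D_z$. Every nonzero operator over $\set F$ which
    annihilates $f$ is singular at the branch point~$-\sqrt2$, and hence
    at its conjugate~$\sqrt2$. So $\zeta=\sqrt2$ is excluded in
    \cite[Theorem~20]{HuKa2018} for this function, whichever operator is
    chosen, while Theorem~\ref{THM:main} applies.

  \item Bessel's equation is singular at the origin, an obstacle noted
    in~\cite[Example~19]{HuKa2018}. As $J_1\in\set Q[[z]]$ is entire,
    Corollary~\ref{COR:origin} gives
    $J_1(\zeta)\in\cD_{\set Q(i),\set Q(i)}$ for all
    $\zeta\in\bar{\set Q}$.
  \end{enumerate}
\end{example}

\section{Open Questions}

We close with two questions which the above argument does not decide.

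\smallskip\noindent
{\bf Limits at branch points.}
Formula~\eqref{EQ:cauchy} requires $f$ to be analytic at~$\zeta$. The
question in~\cite[\S5]{HuKa2018} also covers functions which merely
have a finite limit there. Can such limits always be recovered from
integrals of the kind considered in Lemma~\ref{LEM:path}?

\smallskip\noindent
{\bf Sequences of algebraic numbers.}
The partial sums of a D-finite series in $\set Q(i)[[z]]$ at an
algebraic point form a P-recursive sequence of algebraic numbers. If
the point is inside the disk of convergence, then by
Corollary~\ref{COR:origin} some P-recursive sequence in $\set Q(i)$ has
the same limit. Does this hold for every convergent P-recursive
sequence of algebraic numbers? In other words, is
$\cD_{\bar{\set Q},\bar{\set Q}}=\cD_{\set Q(i),\set Q(i)}$?

\end{document}
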